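\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Var}{Var}
\newcommand{\He}{\mathit{He}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\title{Bounds on few-distance sets in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $s$-distance set is a finite set in which exactly $s$ distances occur between distinct points. We prove that for every $s\ge2$ and all sufficiently large $n$, the largest $s$-distance set in the binary Hamming space of length $n$ has $\binom ns+\binom n{s-2}+\binom n{s-4}+\cdots$ points. This settles a conjecture that was open for every $s\ge4$. We also prove that, for all $n$ outside a set of density zero, a three-distance set in $S^{n-1}$ has at most $(n+3)(n^2+2)/6$ points. In both cases we show that the inner products of a larger set would be very close to the scaled zeros of a Hermite polynomial.
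\end{abstract}

\section{Introduction}

A finite subset of a metric space $M$ is an $s$-distance set if exactly $s$ distances occur between its distinct points. Let $A(M,s)$ denote the largest size of such a set. We study this number for fixed $s$ and large $n$, when $M$ is the unit sphere $S^{n-1}$ or the Hamming space $\F_2^n$.

For the sphere and $2s\le n+1$ one has
\[
\binom{n+1}{s}\le A(S^{n-1},s)\le\binom{n+s-1}{s}+\binom{n+s-2}{s-1},
\]
the upper bound being that of Delsarte, Goethals and Seidel \cite{DGS}. For $s=2$, Glazyrin and Yu \cite{GY} showed that the lower bound is exact when $n\ge7$ and $n+3$ is not an odd square. For $s=3$, Musin and Nozaki \cite{MN} obtained better upper bounds up to $n=50$. In particular they proved
\begin{equation}\label{eq:sphere}
A(S^{n-1},3)\le\frac{(n+3)(n^2+2)}{6}=\binom{n+2}{3}+1
\end{equation}
for $8\le n\le30$, with equality for $n=22$. Liu and Yu \cite{LY} sharpened several of these bounds and found $A(S^{22},3)=2300$. These results for $s=3$ come from computations in one dimension at a time.

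For the Hamming space, the work of Barg and Musin \cite{BM} and of Musin and Nozaki \cite{MN} led to the conjecture that
\begin{equation}\label{eq:hamming}
A(\F_2^n,s)=\sum_{i=0}^{\lfloor s/2\rfloor}\binom{n}{s-2i}
\end{equation}
whenever $s\ge2$ and $n$ is large in terms of $s$; see \cite[Conjecture 1.1]{DHY}. The case $s=2$ was settled by Barg, Glazyrin, Kao, Lai, Tseng and Yu \cite{BGKLTY}, and the case $s=3$ very recently by Djaljapayan, Huang and Yu \cite{DHY}.
\[
\begin{array}{c|ccc}
s&2&3&4\\ \hline
n& n\ge6& 8\le n\le22,\ n\ge24& 10\le n\le47\\
\text{reference}&\text{\cite{BGKLTY}}&\text{\cite{BM,DHY}}&\text{\cite{MN}}
\end{array}
\]
\begin{center}
Table 1: Some lengths for which (\ref{eq:hamming}) is known.
\end{center}
For general $s$, the conjectured bound is known for large $n$ if the distances are fixed in advance \cite{DGLOZ}, or if their sum exceeds $s(n+2)/2$ \cite{DHY}.

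In this paper we prove the conjecture (\ref{eq:hamming}) for every $s$ (Theorem \ref{thm:hamming}). We also extend (\ref{eq:sphere}) to almost all dimensions (Theorem \ref{thm:sphere}). In those dimensions this halves the gap between the general upper and lower bounds above. Our threshold for (\ref{eq:hamming}) is not effective, and we do not determine $A(S^{n-1},3)$ exactly.

The common tool is Theorem \ref{thm:hermite}. It locates the inner products of a nearly extremal set near the zeros of a Hermite polynomial, after which integrality conditions can be applied. Comparing with Hermite zeros is Bannai's method for tight designs \cite{Bannai}. There the annihilator polynomial is known exactly, whereas here no design property is available. For the Hamming space we start from an observation made in \cite{DHY} for $s=3$: a counterexample must have two equal consecutive Krawtchouk coefficients.

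\section{Few distance sets in the cube and the sphere}

\subsection{Definitions and notation}

Throughout, $s\ge2$ is fixed and $n$ is large. Implied constants depend only on $s$ and on the constants in the hypotheses. We write $\|B\|$ for the Frobenius norm, and $B_+$ for the positive part of a symmetric matrix $B$. The function $B\mapsto\tr B_+$ is monotone and subadditive.

Let $\Omega$ be either the cube $\{\pm1\}^n$ or the sphere of radius $\sqrt n$ in $\R^n$, with the uniform probability measure. Points of the cube at Hamming distance $d$ have inner product $n-2d$. Let $\phi_l(x)\in\R^{h_l}$ be the column of values of an orthonormal basis of the harmonics of degree $l$. For the cube we use the basis $\chi_S(x)=\prod_{i\in S}x_i$ with $|S|=l$. Thus $h_l=\binom nl$ for the cube and $h_l=\binom{n+l-1}{l}-\binom{n+l-3}{l-2}$ for the sphere. Terms with a negative index are zero.

We have $\phi_l(x)^T\phi_l(y)=\Phi_l(x\cdot y)$ for a Krawtchouk or Gegenbauer polynomial $\Phi_l$. These satisfy $\Phi_0=1$ and
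\begin{equation}\label{eq:rec}
z\Phi_l=c_{l+1}\Phi_{l+1}+(n-c_{l-1})\Phi_{l-1},
\end{equation}
where $c_l=l$ for the cube and $c_l=ln/(n+2l-2)$ for the sphere. Let $\He_l$ be the Hermite polynomials, given by $\He_0=1$ and $t\He_l=\He_{l+1}+l\He_{l-1}$. By (\ref{eq:rec}), $\Phi_l$ has the parity of $l$, and coefficientwise
\begin{equation}\label{eq:limit}
l!\,n^{-l/2}\,\Phi_l(t\sqrt n)=\He_l(t)+O(1/n).
\end{equation}
Write $\Phi_l\Phi_m=\sum_ip_{lm}^i\Phi_i$. Then $p_{ll}^0=h_l$, and $p^i_{lm}=0$ unless $|l-m|\le i\le l+m$ and $i\equiv l+m\pmod 2$. In this range the corresponding coefficient for Hermite polynomials is positive, so $p^i_{lm}$ is positive and of order $n^{(l+m-i)/2}$.

Put $C_{l,i}=\int_\Omega x_i\phi_{l+1}\phi_l^T$. Then
\begin{equation}\label{eq:mult}
x_i\phi_l=C_{l,i}^T\phi_{l+1}+C_{l-1,i}\phi_{l-1}.
\end{equation}
Integrating (\ref{eq:rec}) against harmonics gives
\begin{equation}\label{eq:sums}
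\begin{gathered}
\sum_ix_iC_{l,i}\phi_l=c_{l+1}\phi_{l+1},\\
\sum_iC_{l,i}C_{l,i}^T=c_{l+1}I,\qquad\sum_iC_{l,i}^TC_{l,i}=(n-c_l)I.
\end{gathered}
\end{equation}

Let $X\subset\Omega$ be an $s$-distance set with $N$ points and inner products $z_1<\dots<z_s$. Put
\[
P(z)=\prod_j(z-z_j),\qquad\sigma=\sum_jz_j,\qquad\frac{N}{P(n)}P=\sum_{l=0}^s\theta_l\Phi_l .
\]
Comparing coefficients, we find
\begin{equation}\label{eq:top}
\theta_s=c_1\cdots c_sN/P(n)>0,\qquad\theta_{s-1}=-\sigma\theta_s/c_s .
\end{equation}
Let $U_l$ be the matrix with rows $N^{-1/2}\phi_l(x)^T$, $x\in X$, and put
\[
G_l=U_lU_l^T,\qquad M_{l,m}=U_l^TU_m,\qquad M_l=M_{l,l},\qquad D_l=M_l-I.
\]
The matrices $G_l$ and $M_l$ have the same nonzero eigenvalues, and their trace is $h_l$. Since $P(x\cdot y)=0$ for distinct $x,y\in X$,
\begin{equation}\label{eq:id}
\sum_{l=0}^s\theta_lG_l=I .
\end{equation}
With $\beta_i=N^{-2}\sum_{x,y\in X}\Phi_i(x\cdot y)\ge0$ we have
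\begin{equation}\label{eq:beta}
\|M_{l,m}\|^2=\tr G_lG_m=\sum_ip^i_{lm}\beta_i,\qquad\|D_l\|^2=\sum_{i>0}p_{ll}^i\beta_i .
\end{equation}
Let $\Pi_l$ be the orthogonal projection of $\R^X$ onto the restrictions of the polynomials of degree at most $l$, and let $v=\rank\Pi_{s-1}=O(n^{s-1})$. By (\ref{eq:id}),
\begin{equation}\label{eq:eig}
1/\theta_s\text{ is an eigenvalue of }M_s\text{ with multiplicity at least }N-v.
\end{equation}

\subsection{Known bounds}

The first result is the harmonic bound of Nozaki and Shinohara \cite{NS}. It is immediate from (\ref{eq:id}).

\begin{theorem}\label{thm:harm}
$N\le\sum_{l:\,\theta_l>0}h_l$.
\end{theorem}

In particular, $N\ge h_s$ implies $N=(1+O(1/n))\,n^s/s!$. The next result is Nozaki's extension \cite{Nozaki} of the Larman--Rogers--Seidel theorem; see also \cite{MN}.

\begin{theorem}\label{thm:lrs}
If $N\ge2(h_0+\dots+h_{s-1})$, then the numbers
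\[
K_j=\prod_{i\ne j}\frac{n-z_i}{z_j-z_i}\qquad(1\le j\le s)
\]
are integers.
\end{theorem}

Note that $K_j$ is the value at $n$ of a Lagrange basis polynomial, so $\sum_jK_j=1$. The last result is due to Balla, Dr\"axler, Keevash and Sudakov \cite[Theorem 1.4]{BDKS}.

\begin{theorem}\label{thm:bdks}
Let $0<\beta\le1$. A set of unit vectors in $\R^n$ with inner products in $[-1,-\beta]\cup\{\alpha_1,\dots,\alpha_m\}$ has at most $Cn^m$ elements, where $C$ depends only on $\beta$ and $m$.
\end{theorem}

\subsection{The product of the distances}

The first inequality below is the trace argument of Glazyrin and Yu \cite{GY}. The second goes in the opposite direction.

\begin{lemma}\label{lem:prod}
Let $F=\prod_j(1-z_j/n)$. If $N>v$, then
\[
F\le\frac{N}{N-v},\qquad 1-F\le2s\Bigl(\frac\sigma n+\frac{2v}{N-v}\Bigr).
\]
\end{lemma}

\begin{proof}
After a rotation, no point of $X$ has a zero coordinate. Put $\Pi=\Pi_{s-1}$, $E=I-\Pi$ and $T_i=\operatorname{diag}(x_i/\sqrt n)_{x\in X}$, so that $\sum_iT_i^2=I$. For a tuple $\mathbf i=(i_1,\dots,i_r)$ put $w_{\mathbf i}=T_{i_1}\cdots T_{i_r}\mathbf 1$. The sum of $w_{\mathbf i}w_{\mathbf i}^T$ over all $r$-tuples has entries $(x\cdot y/n)^r$. Both $z^s-P(z)$ and $z^{s+1}-(z+\sigma)P(z)$ have degree less than $s$. Hence, with $\mathbf i$ running over $s$-tuples,
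\begin{equation}\label{eq:ww}
\sum_{\mathbf i}w_{\mathbf i}w_{\mathbf i}^TE=FE,\qquad
\sum_{\mathbf i,j}\|ET_jw_{\mathbf i}\|^2=F\Bigl(1+\frac\sigma n\Bigr)(N-v).
\end{equation}
In particular $F(N-v)=\sum_{\mathbf i}\|Ew_{\mathbf i}\|^2\le N$, which is the first inequality.

For each $x\in X$, draw indices independently, with probability $x_i^2/n$ for $i$, and put $g_x(\mathbf i)=(Ew_{\mathbf i})(x)/w_{\mathbf i}(x)$. By (\ref{eq:ww}), on $s$-tuples we have $\mathbb Eg_x=FE_{xx}$ and $\sum_x\mathbb Eg_x^2=F(N-v)$. Since $0\le E_{xx}\le1$,
\[
\sum_x\Var g_x\ge F(1-F)(N-v).
\]
The Efron--Stein inequality \cite{ES} bounds $\Var g_x$ by half the sum, over the $s$ positions, of the mean square change when that position is redrawn. The function $g_x$ is symmetric. Comparing the old and the new value with the value on the $(s+1)$-tuple of all drawn indices, we get
\[
\Var g_x\le2s\,\mathbb E\bigl(g_x(\mathbf i,j)-g_x(\mathbf i)\bigr)^2 .
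\]
As $ET_j-T_jE=ET_j\Pi-\Pi T_jE$, summation over $x$ gives $\sum_x\Var g_x\le2s(a+b)$, where
\[
a=\sum_{\mathbf i,j}\|ET_j\Pi w_{\mathbf i}\|^2,\qquad
b=\sum_{\mathbf i,j}\|\Pi T_jEw_{\mathbf i}\|^2=F\sum_j\tr(\Pi T_jET_j)\le Fv .
\]
Finally $\sum_{\mathbf i}\Pi w_{\mathbf i}w_{\mathbf i}^TE=0$, so the second sum in (\ref{eq:ww}) equals $a+F(N-v)-b$. Thus $a-b=F(N-v)\sigma/n$, and the second inequality follows.
\end{proof}

\subsection{Moment matrices}

We first transfer information on eigenvalues from one degree to the lower ones.

\begin{lemma}\label{lem:down}
Let $l\le m\le s$ and $\alpha>0$.
\begin{enumerate}
\item If $\alpha$ is an eigenvalue of $M_m$ with multiplicity at least $h_m-O(n^{m-1})$, then $\tr(\alpha I-M_l)_+=O(\alpha n^{l-1})$.
\item $\tr(M_l-2^{m-l}\alpha I)_+=O\bigl(n^{l-m}\tr(M_m-\alpha I)_+\bigr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\Gamma_l=U_l^T(I-\Pi_{l-1})U_l$, so that $0\preceq\Gamma_l\preceq M_l$. Since $M_m-\Gamma_m$ has rank $O(n^{m-1})$, we have $\tr(\alpha I-\Gamma_m)_+=O(\alpha n^{m-1})$. If $f=(I-\Pi_{l-1})U_lq$, then (\ref{eq:mult}) gives
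\[
n\|f\|^2=\sum_i\|x_if\|^2\ge\sum_i\|(I-\Pi_l)x_if\|^2=\sum_i\|(I-\Pi_l)U_{l+1}C_{l,i}q\|^2 .
\]
So $n\Gamma_l\succeq\sum_iC_{l,i}^T\Gamma_{l+1}C_{l,i}$, and by (\ref{eq:sums})
\[
n\tr(\alpha I-\Gamma_l)_+\le\alpha c_lh_l+c_{l+1}\tr(\alpha I-\Gamma_{l+1})_+ .
\]
The claim follows by downward induction on $l$.

(2) By (\ref{eq:mult}) and (\ref{eq:sums}),
\[
\sum_iC_{l,i}^TM_{l+1}C_{l,i}=(n-2c_l)M_l+\sum_iC_{l-1,i}M_{l-1}C_{l-1,i}^T\succeq(n-2c_l)M_l .
\]
Inserting $M_{l+1}\preceq\alpha I+(M_{l+1}-\alpha I)_+$ proves the case $m=l+1$. Now iterate.
\end{proof}

The next lemma limits the effect of a few very large eigenvalues. It uses the invariance of a moment matrix under partial transposition.

\begin{lemma}\label{lem:pt}
Suppose that $N\ge h_s$ and $z_j=O(\sqrt n)$ for all $j$. Let $1\le l\le s-1$, and suppose that $\tr(D_l)_+=O(n^{l-1})$. For a constant $c\ge1$ put $t=\tr(D_l-cI)_+$. Then
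\[
\|D_l\|^2=O\bigl(t\sqrt n+n^{l-1}+n\|D_{l-1}\|^2\bigr).
\]
\end{lemma}

\begin{proof}
Put $\mathcal E=n^{l-1}+n\|D_{l-1}\|^2$ and $R=(D_l-cI)_+$. The eigenvalues of $D_l-R$ lie in $[-1,c]$. Their absolute values sum to $O(n^{l-1})$, because $\tr D_l=0$. So $\|D_l-R\|^2=O(\mathcal E)$, and it remains to bound $\|R\|$.

Let $\psi(x)=x\otimes\phi_{l-1}(x)$. By (\ref{eq:mult}) and (\ref{eq:sums}) we can write $\psi=J\phi_l+\tilde J\phi_{l-2}$, where $J^TJ=c_lI$ and $\tilde J^T\tilde J=(n-c_{l-2})I$. Put
\[
Y=\frac1N\sum_{x\in X}\psi(x)\psi(x)^T,\qquad Y_0=\int_\Omega\psi\psi^T=JJ^T+\tilde J\tilde J^T,\qquad S=JRJ^T .
\]
Then $S\succeq0$, $\tr S=c_lt$ and $\|S\|=c_l\|R\|$. The squared norm of $Y-Y_0-JD_lJ^T$ is $O(n\|M_{l,l-2}\|^2+n^2\|D_{l-2}\|^2)$, which is $O(n\|D_{l-1}\|^2)$ by (\ref{eq:beta}). Hence
\begin{equation}\label{eq:YS}
\|Y-Y_0-S\|^2=O(\mathcal E).
\end{equation}

Regard these matrices as $n\times n$ arrays of blocks of order $h_{l-1}$. For $B=(B_{ij})$ put $B^\tau=(B_{ji})$. Both $Y$ and $Y_0$ are fixed by $\tau$, so $\|S-S^\tau\|^2=O(\mathcal E)$. If $B\succeq0$, write $B_{ij}=W_i^TW_j$. Then
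\[
\tr(BB^\tau)=\sum_{i,j}\tr\bigl((W_iW_j^T)^2\bigr)\le\sum_{i,j}\|W_iW_j^T\|^2=\Bigl\|\sum_iB_{ii}\Bigr\|^2,
\]
and therefore
\begin{equation}\label{eq:pt}
\|B\|^2\le\tfrac12\|B-B^\tau\|^2+\Bigl\|\sum_iB_{ii}\Bigr\|^2 .
\end{equation}

Let $Q$ be the spectral projection of $\sum_iS_{ii}$ for the eigenvalues above $\sqrt n$. Its rank $r$ is at most $c_lt/\sqrt n$. Let $B'$ and $B''$ denote the compressions of $B$ by $I\otimes(I-Q)$ and by $I\otimes Q$. Since $S\succeq0$, we have $\|S\|\le\|S'\|+\|S''\|$. By (\ref{eq:pt}), $\|S'\|^2=O(\mathcal E+t\sqrt n)$. Next, separating the terms with $x=y$,
\begin{align*}
\|Y''\|^2&=\frac1{N^2}\sum_{x,y\in X}(x\cdot y)^2\bigl(\phi_{l-1}(x)^TQ\phi_{l-1}(y)\bigr)^2\\
&\le O(n)\|QM_{l-1}Q\|^2+\frac{n^2h_{l-1}^2}{N}=O(nr+\mathcal E),
\end{align*}
where we used $l\le s-1$. The matrix $(JJ^T)''$ has rank at most $nr$ and eigenvalues at most $c_l$. The matrix $(\tilde J\tilde J^T)''$ has trace $c_{l-1}r$ and eigenvalues at most $n$. So $\|Y_0''\|^2=O(nr)$. Now (\ref{eq:YS}) gives $\|S''\|^2=O(t\sqrt n+\mathcal E)$.
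\end{proof}

\subsection{Approximation by Hermite zeros}

Let $\xi_1<\dots<\xi_s$ be the zeros of $\He_s$.

\begin{theorem}\label{thm:hermite}
Let $C$ be a constant. If $N\ge h_s$ and $\sigma\le C$, then for every $j$
\[
z_j+z_{s+1-j}=O(1),\qquad z_j-z_{s+1-j}=2\xi_j\sqrt n+O(n^{-1/2}).
\]
\end{theorem}

\begin{proof}
Lemma \ref{lem:prod} gives $F=1+O(1/n)$ and $\sigma=O(1)$. Since $\log(1-d)\le-d-d^2/4$ for $-1\le d<1$, it follows that $\sum_jz_j^2=O(n)$. By (\ref{eq:limit}) and (\ref{eq:top}),
\[
\theta_s=1+O(1/n),\qquad\theta_{s-1}=O(1),\qquad\theta_l=O(n^{(s-l)/2}).
\]
By (\ref{eq:eig}), Lemma \ref{lem:down}(1) and $\tr D_l=0$, we have $\tr(D_l)_+=O(n^{l-1})$ for $l\le s$. We now improve the bounds on the $\theta_l$ in two rounds.

In the first round we apply Lemma \ref{lem:pt} with $t=O(n^{l-1})$. Since $D_0=0$, induction gives $\|D_l\|^2=O(n^{l-1/2})$ for $l\le s-1$. From $G_l\preceq I+(G_l-I)_+$ and the same inequality for $G_{l-1}$ we get
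\[
\tr G_{l-1}G_l\le h_{l-1}+\tr(D_l)_++\|D_{l-1}\|\,\|D_l\|=O(n^{l-1})\qquad(1\le l\le s-1).
\]
By (\ref{eq:beta}), $\beta_i=O(n^{(i-1)/2})$ for $1\le i\le2s-2$. Hence
\begin{equation}\label{eq:round1}
\|M_{l,m}\|^2=O(n^{(l+m-1)/2})\qquad(l\ne m,\ l+m\le2s-2).
\end{equation}
Multiply (\ref{eq:id}) by $G_l$ and take traces. As $\|M_l\|^2\ge h_l$, this gives
\begin{equation}\label{eq:theta}
|\theta_l|\le1+\frac1{h_l}\sum_{m\ne l}|\theta_m|\,\|M_{l,m}\|^2 .
\end{equation}
Using (\ref{eq:round1}) for $l\le s-2$, and $\theta_{s-1}=O(1)$, we conclude that
\begin{equation}\label{eq:odd}
\theta_l=O(n^{(s-l-1)/2})\qquad(l<s).
\end{equation}

For the second round, note that
\[
\theta_sG_s\preceq(1+|\theta_{s-1}|)I+|\theta_{s-1}|(G_{s-1}-I)_++\sum_{l\le s-2}|\theta_l|G_l .
\]
By (\ref{eq:odd}), the terms after the first have total trace $O(n^{s-3/2})$. So $\tr(M_s-cI)_+=O(n^{s-3/2})$ for some constant $c$. By Lemma \ref{lem:down}(2), after enlarging $c$ we may apply Lemma \ref{lem:pt} with $t=O(n^{l-3/2})$. Thus $\|D_l\|^2$ and $\beta_{2l}$ are $O(n^{l-1})$ for $1\le l\le s-1$. So the exponent in (\ref{eq:round1}) improves to $(l+m)/2-1$ when $l+m$ is even. Insert this in (\ref{eq:theta}), and use (\ref{eq:round1}) and (\ref{eq:odd}) for the terms with $l+m$ odd. We obtain
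\[
\theta_l=O(n^{(s-l)/2-1})\qquad(l<s,\ l\equiv s\bmod2).
\]

Together with (\ref{eq:odd}) and (\ref{eq:limit}), this shows that
\[
n^{-s/2}P(t\sqrt n)=\He_s(t)+n^{-1/2}Q(t)+O(1/n),
\]
where the polynomial $Q$ has bounded coefficients and the parity of $s-1$. The zeros of $\He_s$ are simple, so
\[
z_j=\xi_j\sqrt n-Q(\xi_j)/\He_s'(\xi_j)+O(n^{-1/2}).
\]
The function $Q/\He_s'$ is even and $\xi_{s+1-j}=-\xi_j$, so the theorem follows.
\end{proof}

\subsection{Limits of inner products}

The last lemma of this section will be used to verify the hypothesis on $\sigma$ in the Hamming space.

\begin{lemma}\label{lem:limit}
Consider a sequence of $s$-distance sets $X\subset S^{n-1}$ with $n\to\infty$ and $N=|X|\ge cn^s$, where $c>0$ is fixed. Suppose that their inner products $d_1,\dots,d_s$ converge to $\delta_1,\dots,\delta_s$. Then every $\delta_j$ is nonnegative, and if two of them are zero, then all of them are zero.
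\end{lemma}

\begin{proof}
The first assertion follows from Theorem \ref{thm:bdks}. Suppose that $e\ge2$ of the limits are zero and $m=s-e\ge1$ are positive. Let $\delta$ be the least positive limit. Call two distinct points \emph{adjacent} if their inner product has positive limit, and \emph{close} if this limit exceeds $\delta$.

Suppose that all points of $Y\subset X$ have the same orthogonal projection $u$ on some subspace. Subtracting $u$ and rescaling turns $d_j$ into $(d_j-|u|^2)/(1-|u|^2)$. So Theorem \ref{thm:bdks} gives, for fixed $\gamma$,
\begin{equation}\label{eq:proj}
\liminf|u|^2>\gamma\quad\Longrightarrow\quad|Y|=O\bigl(n^{\#\{j:\,\delta_j>\gamma\}}\bigr).
\end{equation}
Taking $u=d_jx$ and $\gamma=0$, we see that every $x\in X$ is adjacent to $O(n^m)$ points.

We claim that any set $Y\subset X$ of $O(n^m)$ points contains $o(n^{2m})$ close pairs. Otherwise, along a subsequence, there is $j$ with $\delta_j>\delta$ such that $d_j$ occurs at least $c'n^{2m}$ times in $Y$, for some $c'>0$, while every inner product with a larger limit occurs $o(n^{2m})$ times. Fix $t$. By convexity, a positive proportion of the tuples $(y,y_1,\dots,y_t)\in Y^{t+1}$ satisfy $y\cdot y_i=d_j$ for all $i$. Hence we can fix distinct $y_1,\dots,y_t$, with mutual inner products at most $\delta_j+o(1)$, for which the number of such $y$ has order $n^m$. These $y$ have a common projection $u$ on the span of the $y_i$. If $\bar y$ is the mean of the $y_i$, then
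\[
|u|^2\ge\frac{d_j^2}{|\bar y|^2}\ge\frac{\delta_j^2}{\delta_j+1/t}-o(1).
\]
For large $t$, (\ref{eq:proj}) with $\gamma=\delta$ shows that there are only $O(n^{m-1})$ such $y$. This proves the claim.

Let $f(z)=\prod_{\delta_j=0}(z-d_j)$ and $H=(f(x\cdot y))_{x,y\in X}$. Then $\rank H=O(n^e)$ and $\tr H=(1+o(1))N$. The entries of $H$ are bounded, and vanish unless $x$ and $y$ are equal or adjacent. So the absolute row sums of $H$ are at most $\Delta=Cn^m$ for a constant $C$.

Suppose first that $\delta<1$. Fix $r$ and put $T=I-(I-H^2/\Delta^2)^r$, so that $0\preceq T\preceq I$. Since $u(1-u^2)^r\le r^{-1/2}$ on $[0,1]$,
\[
|\tr(H-TH)|\le r^{-1/2}\Delta\rank H=O(Nr^{-1/2}),
\]
with a constant independent of $r$. Let $G$ be the Gram matrix of $X$ and $B=H-\delta^{e-1}G$. The entries of $B$ are bounded, and are $o(1)$ except on the diagonal and on close pairs. For $i\ge1$,
\[
\tr(H^{2i}B)=\sum_{w,w'}(H^{2i-2})_{ww'}\sum_{x,y}H_{xw}H_{w'y}B_{xy}.
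\]
By the claim, applied to the points equal or adjacent to $w$ or $w'$, the inner sum is uniformly $o(n^{2m})$. So $\tr(H^{2i}B)=o(N\Delta^{2i})$, and $\tr TB=o(N)$. Hence
\[
\tr TH=\delta^{e-1}\tr TG+o(N)\le(\delta^{e-1}+o(1))N .
\]
Thus $1\le\delta^{e-1}+O(r^{-1/2})$, which is false for large $r$.

Suppose now that $\delta=1$. For large $n$, being equal or adjacent is an equivalence relation, and $H$ is block diagonal. Let the block of a class $Y$ have rank $r_Y\ge1$. As $f$ is injective near $1$, the matrix on $Y$ with entries $\prod_{\delta_j=1}(H_{xy}-f(d_j))$ is a nonzero multiple of $I$. Therefore $|Y|\le(r_Y+1)^m$. Also $|Y|=O(n^m)$, so $|Y|=O(r_Yn^{m-1})$. Summing over the classes gives $N=O(n^{s-1})$, a contradiction.
\end{proof}

\section{Maximum sizes and upper bounds}

\subsection{The Hamming space}

Here $\Omega$ is the cube. Put
\[
L(n,s)=\sum_{i=0}^{\lfloor s/2\rfloor}\binom n{s-2i}=\sum_{l=0}^s\binom{n-1}{l}.
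\]
For $n\ge2s$, the words of weights $s,s-2,s-4,\dots$ form an $s$-distance set of this size \cite{MN}. We show that it is largest possible.

\begin{theorem}\label{thm:hamming}
For every $s\ge2$ there is $n_0(s)$ such that $A(\F_2^n,s)=L(n,s)$ for all $n\ge n_0(s)$.
\end{theorem}

We need three lemmas. For $s=3$, the first sentence of the first one is proved in \cite[Section 4]{DHY}, by applying the inertia bound to the kernel $(1-\tau x_iy_i)P(x\cdot y)$. We use a different form of that argument, which also yields a large eigenspace.

\begin{lemma}\label{lem:equal}
If $N>L(n,s)$, then $\theta_k=\theta_{k+1}$ for some $k<s$. For the largest such $k$ and large $n$, we have $\theta_k>0$, and $1/\theta_k$ is an eigenvalue of $M_{k+1}$ with multiplicity at least $h_{k+1}/3$.
\end{lemma}

\begin{proof}
Fix a coordinate $i$ and let $X^\pm=\{x\in X:x_i=\pm1\}$. For a function $f$ supported on $X^+$ or on $X^-$, let
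\[
\hat f=\Bigl(\sum_xf(x)\chi_S(x)\Bigr)_{i\notin S,\ |S|\le s}\in\R^{L(n,s)} .
\]
If $\hat f=0$, then $U_l^Tf=0$ for all $l\le s$, so $f=0$ by (\ref{eq:id}). Thus the vectors $\hat f$ form subspaces $W^\pm$ of dimensions $|X^\pm|$. Put $\theta_{s+1}=0$. For $x\in X^+$ and $y\in X^-$, (\ref{eq:id}) says that
\[
\sum_{i\notin S,\ |S|\le s}(\theta_{|S|}-\theta_{|S|+1})\chi_S(x)\chi_S(y)=0 .
\]
So $W^+$ and $W^-$ are orthogonal for the diagonal form with these coefficients. Let $\mathcal R$ be the radical of this form. Passing to the quotient by $\mathcal R$, we get
\[
N\le L(n,s)-\dim\mathcal R+\dim(W^+\cap\mathcal R)+\dim(W^-\cap\mathcal R).
\]
Hence $\mathcal R\ne0$, which is the first assertion. Moreover one of $W^\pm\cap\mathcal R$ has dimension greater than $\frac12\dim\mathcal R$. Since $k$ is largest, this space has a subspace $W_i$ of dimension at least $(\frac12-O(1/n))h_k$ that is supported on the sets of size $k$.

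Let $\mathcal F$ be the space of $f\in\R^X$ with $U_l^Tf=0$ for all $l\le s$ other than $k$ and $k+1$. If $\hat f\in W_i$, then $f\in\mathcal F$. Also $U_{k+1}^Tf$ is supported on the sets containing $i$, and it determines $\hat f$. So for each $i$, the space $U_{k+1}^T\mathcal F$ has a subspace of dimension $\dim W_i$ supported on the sets containing $i$. The orthogonal projections onto these $n$ subspaces have sum at most $(k+1)I$. Taking traces,
\[
\dim\mathcal F\ge\frac1{k+1}\sum_i\dim W_i\ge\bigl(\tfrac12-O(1/n)\bigr)h_{k+1}.
\]
Thus $\mathcal F\cap\ker U_k^T$ has dimension at least $h_{k+1}/3$. By (\ref{eq:id}), its elements satisfy $f=\theta_{k+1}G_{k+1}f$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:sigma}
There is a constant $C$ such that $\sigma\le C$ whenever $N>L(n,s)$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence of such sets with $\sigma\to\infty$, and hence $n\to\infty$. We may assume that each $z_j/n$ has a limit $\delta_j$. Let $k$ be as in Lemma \ref{lem:equal}; we may assume it is constant. By (\ref{eq:top}) we have $\theta_{s-1}<0$, so $k\le s-3$. Put $\rho=1/\theta_s$.

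\emph{Step 1: $\sigma=o(n)$ and $\theta_k=\theta_s$.}
By (\ref{eq:eig}) and Lemma \ref{lem:down}(1),
\begin{equation}\label{eq:kplus}
\tr(\rho I-M_{k+1})_+=O(\rho h_{k+1}/n).
\end{equation}
So Lemma \ref{lem:equal} gives $0<\theta_{k+1}/\theta_s\le1+O(1/n)$. We have
\begin{equation}\label{eq:monic}
P=\sum_l\frac{s!\,\theta_l}{l!\,\theta_s}\cdot l!\,\Phi_l ,
\end{equation}
and $l!\,n^{-l}\Phi_l(nt)\to t^l$ coefficientwise. Therefore the coefficient of $t^{k+1}$ in $\prod_j(t-\delta_j)$ is zero. The $\delta_j$ are nonnegative by Lemma \ref{lem:limit}, so at least $k+2$ of them are zero. By the same lemma all of them are zero. Hence $\sigma=o(n)$, and $\rho\to1$ by (\ref{eq:top}).

Since $\tr M_{k+1}=h_{k+1}$, (\ref{eq:kplus}) now shows that all but $o(h_{k+1})$ eigenvalues of $M_{k+1}$ are $1+o(1)$. So $\theta_k\to1$. The polynomials $P$ and $l!\,\Phi_l$ are monic with integer coefficients, so the coefficients in (\ref{eq:monic}) are integers. The one with $l=k$ tends to $s!/k!$. Thus $\theta_k=\theta_s$ for large $n$.

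\emph{Step 2: the main eigenvalue of $M_{s-1}$.}
Since $N\ge h_s+h_{s-2}$, Theorem \ref{thm:harm} gives $\theta_{s-2}>0$. Put $\rho'=1/\theta_{s-2}$ and $\varepsilon=-1/\theta_{s-1}=s\rho/\sigma$, and let
\begin{gather*}
U=U_{s-1},\qquad\Psi=M_{s-1}+\varepsilon I,\qquad H=I+\varepsilon^{-1}UU^T,\\
W=\bigl(\rho^{-1/2}U_s,\ \rho'^{-1/2}U_{s-2}\bigr).
\end{gather*}
Write $B\equiv B'$ if $\rank(B-B')=O(n^{s-3})$. By (\ref{eq:id}), $H^{-1/2}WW^TH^{-1/2}\equiv I$. Since $W$ has at most $N$ columns, it follows that $W^TH^{-1}W\equiv I$.

Let $\Lambda_i=\operatorname{diag}(x_i)_{x\in X}$ and $B_i=U^T\Lambda_iU$. Column $S$ of $\Lambda_iU$ is column $S\mathbin\triangle\{i\}$ of $U_s$ or of $U_{s-2}$. Let $\Delta_i$ be the diagonal matrix whose entry at $S$ is $\varepsilon+\rho$ if $i\notin S$, and $\varepsilon+\rho'$ if $i\in S$. Then $U^T\Lambda_iH^{-1}\Lambda_iU\equiv\Delta_i-\varepsilon I$. As $H^{-1}=I-U\Psi^{-1}U^T$, this reads
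\[
(\Psi-B_i)\Psi^{-1}(\Psi+B_i)\equiv\Delta_i .
\]
For square matrices, $YZ-I$ and $ZY-I$ have the same rank. Hence also $(\Psi+B_i)\Delta_i^{-1}(\Psi-B_i)\equiv\Psi$. Averaging with the transpose gives
\begin{equation}\label{eq:swap}
\Psi\Delta_i^{-1}\Psi-B_i\Delta_i^{-1}B_i\equiv\Psi .
\end{equation}

We sum (\ref{eq:swap}) over $i$. With $\mu=(s-1)(\rho-\rho')/(\varepsilon+\rho')$ we have
\begin{align*}
\sum_i\Delta_i^{-1}&=\frac{n+\mu}{\varepsilon+\rho}I,\\
\sum_iB_i\Delta_i^{-1}B_i&=U^T\Bigl(\frac{s}{\varepsilon+\rho}G_s+\frac{n-s+2}{\varepsilon+\rho'}G_{s-2}\Bigr)U .
\end{align*}
Up to matrices of rank $O(n^{s-2})$, we may drop $G_{s-2}$ and replace $G_s$ by $\rho H$. Also $s\rho\,U^THU=\sigma M_{s-1}\Psi$. Cancelling the invertible factor $\Psi$, we find that
\[
(n+\mu-\sigma)M_{s-1}-(n\rho-\mu\varepsilon)I
\]
has rank $O(n^{s-2})$. Now $-(s-1)<\mu<(s-1)\rho/\varepsilon=\sigma-\sigma/s$, and $\sigma=o(n)$. So $M_{s-1}$ has an eigenvalue $\alpha$ of multiplicity $h_{s-1}-O(n^{s-2})$, where
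\[
\alpha=\frac{n\rho-\mu\varepsilon}{n+\mu-\sigma}\ge\rho\,\frac{n-s+1}{n-\sigma/s}.
\]

\emph{Step 3.}
By Step 1 and Lemma \ref{lem:equal}, $\rho$ is an eigenvalue of $M_{k+1}$ with multiplicity at least $h_{k+1}/3$. Lemma \ref{lem:down}(1) with $m=s-1$ gives $\rho\ge\alpha(1-O(1/n))$. Hence $\sigma=O(1)$, a contradiction.
\end{proof}

The third lemma uses Newton polygons, as in the work of Bannai and Damerell on tight spherical designs \cite{BD}.

\begin{lemma}\label{lem:span}
If $s\ge6$, then three of the zeros of $\He_s$ are linearly independent over $\Q$.
\end{lemma}

\begin{proof}
The Galois group $\mathcal G$ of $\He_s$ acts faithfully on the rational span of the zeros. If the lemma fails, then $\mathcal G$ is a finite subgroup of $GL_2(\Q)$. Such a group has no element of order greater than $6$, and does not contain elements of both orders $4$ and $6$.

The coefficient of $t^{s-2j}$ in $\He_s$ is $\pm s!/(2^jj!\,(s-2j)!)$. Let $p$ be an odd prime with $s/2<p\le s$. This coefficient has $p$-adic valuation $0$ if $s-2j\ge p$, and $1$ otherwise. So some zero has valuation $1/q$, where $q=p+1$ for even $s$ and $q=p-1$ for odd $s$. Since tame inertia is cyclic, $\mathcal G$ has an element of order $q$. By Bertrand's postulate we can arrange $q\ge8$, unless $s\in\{6,7,9\}$. For $s=7$ and $s=9$, the primes $5$ and $7$ give the orders $4$ and $6$.

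For $s=6$, the prime $5$ gives an element of order $6$, and so an element $g$ of order $3$. Then $1+g+g^2=0$, so three zeros have sum $0$. Their squares are distinct, and hence are the three roots of $y^3-15y^2+45y-15$. But $a+b+c=0$ implies $(a^2+b^2+c^2)^2=4(a^2b^2+b^2c^2+c^2a^2)$, and $15^2\ne4\cdot45$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hamming}]
By \cite{BGKLTY,DHY} we may assume $s\ge4$. Suppose that there are sets with $N>L(n,s)$ for infinitely many $n$. By Lemma \ref{lem:sigma}, Theorem \ref{thm:hermite} applies to them. Recall that the $z_j$ are integers.

Let $s\ge6$, and let $\xi_j,\xi_{j'},\xi_{j''}$ be linearly independent over $\Q$. Put $q=|z_j-z_{s+1-j}|$, so that $q\to\infty$. Both $q\xi_{j'}/\xi_j$ and $q\xi_{j''}/\xi_j$ are within $O(1/q)$ of an integer. Schmidt's theorem \cite{Schmidt} says that if $1,\alpha_1,\alpha_2$ are real algebraic numbers independent over $\Q$, and $\epsilon>0$, then the product of the distances from $q\alpha_1$ and $q\alpha_2$ to $\Z$ is less than $q^{-1-\epsilon}$ for only finitely many positive integers $q$. This is a contradiction.

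Let $s=4$ or $5$. Write $z_s,z_1=p\pm a$ and $z_{s-1},z_2=q\pm b$, with $a,b,p,q\in\frac12\Z$. Then $p,q=O(1)$, $a^2=\xi_s^2n+O(1)$ and $b^2=\xi_{s-1}^2n+O(1)$. Here $\xi_s^2,\xi_{s-1}^2$ are $3\pm\sqrt6$ if $s=4$, and $5\pm\sqrt{10}$ if $s=5$. Passing to a subsequence, we may assume that $p$, $q$ and $a^2+b^2-\binom s2n$ are constant, and that $z_3$ is constant if $s=5$. Then $n$ and the integers $K_j$ of Theorem \ref{thm:lrs} are fixed rational functions of $(a,b)$. As in Runge's method, we build from them a nonconstant function that stays bounded.

For $s=4$, put $t=p-q$ and $c=a^2-b^2+t^2$. The cubic that is $1$ at $z_1,z_4$ and $0$ at $z_2,z_3$ takes at $n$ the value
\[
K_1+K_4=\frac{((n-q)^2-b^2)(c-2t(n-p))}{c^2-4t^2a^2}=\frac{(2\sqrt6-2t)n}{24}+O(1).
\]
So $R=24(K_1+K_4)-(a^2-b^2)+2tn$ is bounded. As a function of $(a,b)$, its homogeneous part of degree $2$ has a pole along $a=b$.

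For $s=5$, put $y=(a^2-(z_3-p)^2)(b^2-(z_3-q)^2)=15n^2+O(n)$ and $c=2p+2q+10$. Then
\begin{align*}
K_3&=\frac{((n-p)^2-a^2)((n-q)^2-b^2)}{y}=\frac{n^4-cn^3+O(n^2)}{y}\\
&=\frac{n^2-cn}{15}-\frac{y-15n^2}{225}+O(1).
\end{align*}
So $R=225K_3+y-30n^2+15cn$ is bounded. Its homogeneous part of degree $4$ has a pole along $a=0$.

In both cases $R$ is a nonconstant rational function whose values on our sequence are bounded and lie in $\frac1{16}\Z$. Hence infinitely many of the integer points $(2a,2b)$ lie on one absolutely irreducible plane curve, which is then defined over $\Q$. The ratio $a/b$ tends to $\sqrt2+\sqrt3$ or to $(\sqrt{15}+\sqrt6)/3$, and both numbers have degree $4$. So the curve has at least four points at infinity. By Siegel's theorem, an irreducible affine curve with at least three points at infinity has only finitely many integer points \cite{Siegel,CZ}. This contradiction completes the proof.
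\end{proof}

\begin{remark}
The theorems of Schmidt and Siegel give no value for $n_0(s)$. The even-weight code of length $2s+1$ shows that $n_0(s)\ge2s+2$, and the least threshold for $s=3$ is $24$ \cite{DHY}. The least threshold for $s\ge4$ remains open.
\end{remark}

\subsection{The sphere}

Now $\Omega$ is the sphere and $s=3$. The centres of the triangular faces of a regular simplex give $A(S^{n-1},3)\ge\binom{n+1}3$ for $n\ge5$, and the bound of \cite{DGS} is $\binom{n+1}{3}+n(n+1)$. The following bound is, up to $1$, the midpoint of these two values.

\begin{theorem}\label{thm:sphere}
For every $\epsilon>0$, the inequality
\[
A(S^{n-1},3)\le h_0+h_1+h_3=\frac{(n+3)(n^2+2)}6
\]
holds for all but $O_\epsilon(B^{1/2+\epsilon})$ of the dimensions $n\le B$.
\end{theorem}

\begin{proof}
Let $n$ be large and $N>h_0+h_1+h_3$. By Theorem \ref{thm:harm} we have $\theta_2>0$, so $\sigma<0$. Theorem \ref{thm:hermite} gives
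\[
z_2=O(1),\qquad z_1+z_3=O(1),\qquad z_3-z_1=2\sqrt{3n}+O(n^{-1/2}).
\]
Put $k=-K_2$ and $e=K_3-K_1$. By Theorem \ref{thm:lrs}, $k$, $K_1$ and $K_3$ are integers, and the estimates above give
\begin{equation}\label{eq:k}
k=\frac n3+O(1),\qquad K_1,K_3=\frac n6+O(\sqrt n),\qquad K_1+K_3=k+1 .
\end{equation}

We claim that the ratios $m_j=(n-z_j)/(n-z_1)$ are rational. The matrix $Y$ with entries $(n-x\cdot y)/(n-z_1)$ has rank at most $n+1$. Suppose that an embedding $m\mapsto m'$ of $\Q(m_2,m_3)$ in $\mathbb C$ moves some $m_j$. The conjugate matrix $Y'$ has the same rank as $Y$. The line through $(1,1)$ and $(m_j,m_j')$ misses the origin. So some quadratic polynomial in two variables vanishes at all three points $(m_i,m_i')$ but not at $(0,0)$. Applied entrywise to $(Y,Y')$, it gives a nonzero multiple of $I$ of rank $O(n^2)$. This is impossible, and the claim follows. Therefore the integer
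\[
kK_1K_3=\Bigl(\frac{m_1m_2m_3}{(m_1-m_2)(m_1-m_3)(m_2-m_3)}\Bigr)^2
\]
is a perfect square.

By (\ref{eq:k}), it suffices to count the possible values of $k$ for $n\le B$. If $e=0$, then $k$ is a square. If $e=\pm1$, then $k+2$ is a square. These cases give $O(\sqrt B)$ values. Fix one of the $O(\sqrt B)$ other values of $e$, and write $k=\kappa u^2$ and $K_1=\kappa'w^2$ with $\kappa,\kappa'$ squarefree. A prime factor of $\kappa\kappa'$ divides two of $k,K_1,K_3$. Since $2K_1=k+1-e$ and $2K_3=k+1+e$, it divides $e(e^2-1)$. So there are $O_\epsilon(B^\epsilon)$ choices of $(\kappa,\kappa')$. For each of them,
\[
(\kappa u)^2-2\kappa\kappa'w^2=\kappa(e-1)\ne0 .
\]
This equation has $O_\epsilon(B^\epsilon)$ solutions with $u,w=O(B)$. Indeed, if $2\kappa\kappa'$ is a square, this is the divisor bound. Otherwise, $\Q(\sqrt{2\kappa\kappa'})$ has $O_\epsilon(B^\epsilon)$ ideals of norm $\kappa|e-1|$, and each has $O(\log B)$ generators of the required size. As $\epsilon$ is arbitrary, the theorem follows.
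\end{proof}

\begin{remark}
We do not know whether the exceptional dimensions in Theorem \ref{thm:sphere} are really needed. For spheres and $s\ge4$, Theorem \ref{thm:hermite} still applies to every set with more than $\sum_{l\le s}h_l-h_{s-1}$ points. However, the $z_j$ need not be integers there, and we have not been able to carry out the arithmetic step.
\end{remark}

\end{document}
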